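# Sharp sensitivity laws for strange nonchaotic attractors in a phase oscillator model of glacial–interglacial cycles

Claude

*Autonomous unpublished manuscript*

## Abstract

Conceptual models of the ice ages can synchronize to the astronomical forcing and still react strongly to small parameter changes. Mitsui, Crucifix and Aihara observed this numerically in a phase oscillator and traced it to strange nonchaotic attractors (SNAs) born in nonsmooth saddle-node bifurcations. In this paper, the sensitivity is proved and its size is determined, with no assumption on the strength of the forcing. Under golden-mean forcing, the phase and parameter sensitivity exponents both equal 1 at almost every parameter with a synchronizing SNA. A typical parameter change $\epsilon$ then moves the attractor by $\epsilon\log(1/\epsilon)$ on average, up to a power of $\log\log(1/\epsilon)$. At the onset of the cycles the response is at least of order $\sqrt\epsilon$, whether or not the bifurcation is smooth. For any number of Diophantine frequencies, we obtain power-law bounds on the sensitivity and stretched-exponential decay of transients.

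## 1. Introduction

The ice sheets of the Quaternary grew and retreated in cycles paced by the Earth's orbit [2]. The orbital forcing is close to quasiperiodic, so simple models of these cycles are quasiperiodically forced oscillators. Several of them exhibit strange nonchaotic attractors [3,4], whose geometry is nonsmooth although their Lyapunov exponent is negative [5].

Mitsui, Crucifix and Aihara [1] studied this behavior numerically in a phase oscillator. They found that SNAs arise in nonsmooth saddle-node bifurcations, where the extreme distances between attractor and repeller lose their square-root scaling. They concluded that mode-locked 41-kyr cycles are robust, whereas 100-kyr cycles on an SNA can be sensitive to the parameters.

Such sensitivity is usually measured by the phase sensitivity exponent of Pikovsky and Feudel [6], or by its parameter version [7] (see [8] for a recent use). Evidence on these exponents is mainly numerical. Glendinning, Jäger and Keller [9] proved sensitive dependence on initial conditions in a qualitative sense. Hunt and Ott [10] obtained linear growth of slopes for torus maps that are not homotopic to the identity, a mechanism absent from the present model.

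Other rigorous work requires a large parameter or a special structure. It includes constructions of SNAs [11–13], scaling laws at nonsmooth bifurcations of Schrödinger cocycles [14,15], and bounds on finite-time Lyapunov exponents of pinched maps [16].

However, to our knowledge, neither the sensitivity exponents nor the response to a finite parameter change has been determined for forced phase oscillators. We determine both for two-frequency forcing and bound both for many frequencies. The proofs are nonperturbative and rest on the monotone dependence of the flow on its natural frequency.

Section 2 sets up the model. Section 3 states the results for the two forcings of [1]. Section 4 discusses their meaning and limits, and Section 5 is a summary. The proofs are in the Appendices.

## 2. Model

The model of [1] is
$$
\dot\phi=\beta+\alpha Z(\phi)[1+\gamma F(\theta)],\qquad \dot\theta=\omega,\qquad Z(\phi)=\cos\phi+\delta\cos2\phi, \tag{1}
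$$
where $\theta\in\mathbb T^N=\mathbb R^N/(2\pi\mathbb Z)^N$, $\alpha>0$ and $|\delta|<1/4$. The ice volume is $V=-\sin\phi-\frac\delta2\sin2\phi$. The two-frequency forcing is $F_G=\sin\theta_1+\sin\theta_2$ with $\omega_2/\omega_1=(\sqrt5-1)/2$. The astronomical forcing $F_A$ is a sum of 35 sinusoids.

All results except Theorem 3 hold for the general equation
$$
\dot\phi=\beta+v(\theta,\phi),\qquad \dot\theta=\omega,\qquad v\in C^2(\mathbb T^{N+1}),\quad N\ge2. \tag{2}
$$
Let $K\ge1$ bound $v$ and the norms of its first two derivatives. We lift $\phi$ to $\mathbb R$ and write $\|\cdot\|$ for the distance to $2\pi\mathbb Z$. For a forcing $\theta_t=\theta+\omega t$, the solution map from time $s$ to time $t$ with parameter $b$ is $\Phi^b_{s,t}$, and $\Phi=\Phi^\beta$. Brackets $\langle\cdot\rangle$ denote the mean over initial conditions $(\theta,x)\in\mathbb T^{N+1}$. Measures on tori are normalized, and $c,C$ denote positive constants.

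We assume that, for some $\tau\ge1$,
$$
|k\cdot\omega|\ge c|k|^{-\tau}\qquad(0\ne k\in\mathbb Z^N). \tag{3}
$$
The golden mean satisfies (3) with $\tau=1$. Almost every $\omega$ satisfies it for all $\tau>N-1$. We use only the following consequence [17].

**Filling property.** There is $C_0$ such that, for $0<r<1$, every orbit segment of $\dot\theta=\omega$ of duration $C_0r^{-\tau}$ meets every ball of radius $r$.

The winding number $W(\beta)=\lim\phi(t)/t$ is independent of the initial condition, continuous and nondecreasing [18]. We put
$$
w(r)=W(\beta+r)-W(\beta-r).
$$
As in [1], $\beta$ is *mode-locked* if $W$ is constant near $\beta$.

We call $\beta$ *synchronizing* if there are measurable invariant graphs $H(\theta)$ and $R(\theta)$, the attractor and the repeller, with the following properties.

- Their Lyapunov exponents satisfy $\lambda(H)<0<\lambda(R)$, where $\lambda(H)=\int v_\phi(\theta,H(\theta))\,d\theta$.
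- For almost every $\theta$, every solution strictly between two consecutive lifts of $R$ converges, as $t\to\infty$, to the lift of $H$ between them. The same holds as $t\to-\infty$ with $H$ and $R$ exchanged.

This is the convergence to a single trajectory seen in Fig. 4 of [1]; compare also [13]. For (1) the backward half follows from the forward half, because the equation is invariant under $t\to-t$, $\phi\to-\phi$ and a reflection of $\theta$.

An *SNA parameter* is a synchronizing $\beta$ that is not mode-locked. Its attractor cannot be continuous. Indeed, a continuous graph with negative exponent is a smooth attracting torus that persists under perturbation [19], and this locks $W$.

We measure the sensitivity in two ways. For two solutions with the same forcing and parameters $\beta,\beta'$, the *mean response* is
$$
\mathcal D(\beta,\beta')=\liminf_{T\to\infty}\frac1T\int_0^T\|\phi^{\beta'}(t)-\phi^\beta(t)\|\,dt .
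$$
Our lower bounds on $\mathcal D$ hold for all initial conditions. If both parameters are synchronizing, then $\mathcal D=\int\|H_{\beta'}-H_\beta\|\,d\theta$ for almost all initial conditions, and our upper bounds refer to this value. The *sensitivity functions* of a trajectory are
$$
\Gamma_\beta(t)=\max_{0\le s\le t}\frac{\partial\phi(s)}{\partial\beta},\qquad
\Gamma_i(t)=\max_{0\le s\le t}\left|\frac{\partial\phi(s)}{\partial\theta_i}\right| .
$$
Their growth exponents are the parameter and phase sensitivity exponents.

## 3. Sensitivity and bifurcation analysis

Write $\epsilon=|\beta'-\beta|$ and $L=\log(1/\epsilon)$. The first result bounds the response from below by the winding number alone, in every dynamical regime.

**Theorem 1.** *There is $c=c(K)$ such that, for every $\beta$ and $0<\epsilon\le1$,*
$$
\mathcal D(\beta,\beta')\ge c\,\epsilon\int_\epsilon^1\frac{w(r)}{r^2}\,dr. \tag{4}
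$$

The upper bounds hold for *regular* parameters. These form a set of full Lebesgue measure, defined in Appendix B.1.

### 3.1. The case of the two-frequency forcing

**Theorem 2.** *Let $N=2$ and $\tau=1$, as for $F_G$.*

*(a) At every SNA parameter $\beta$, and for all $\beta'$ close enough to $\beta$,*
$$
\mathcal D(\beta,\beta')\ge c\,\epsilon L,\qquad c=c(K,\omega).
$$

*(b) There is a finite function $C(\cdot)$ on the regular synchronizing parameters such that, for any two of them with $\epsilon$ small,*
$$
\mathcal D(\beta,\beta')\le[C(\beta)+C(\beta')]\,\epsilon L(\log L)^7 .
$$

*(c) At every regular SNA parameter, for almost every initial condition and all large $t$, each of $\Gamma_\beta(t),\Gamma_1(t),\Gamma_2(t)$ lies between $t/\log^Ct$ and $t\log^Ct$. Hence all three sensitivity exponents equal 1.*

Part (c) also covers the minimum over finitely many randomly chosen initial conditions. A minimum over ten initial conditions is used in the Appendix of [1].

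Next we turn to the bifurcation examined in [1], at $\beta_c=\max\{\beta:W(\beta)=0\}$. Let $\phi_{\min}<\phi_{\max}$ be the zeros of $Z$ in $(0,2\pi)$. For $0<\beta\le\beta_c$, let $H_\beta\le R_\beta$ be the lowest and highest solutions that stay in $[\phi_{\min},\phi_{\max}]$ for all time. These are the colliding graphs of nonautonomous saddle-node theory [20]. Their mean distance is $\bar d(\beta)=\int(R_\beta-H_\beta)\,d\theta$.

**Theorem 3.** *For the model (1), $W(\beta_c+\epsilon)\ge c\,\epsilon^{\tau/2}$ for small $\epsilon>0$. For $F_G$, moreover,*
$$
\mathcal D(\beta_c,\beta_c\pm\epsilon)\ge c\sqrt\epsilon,\qquad
\bar d(\beta_c-\epsilon)-\bar d(\beta_c)\ge c\sqrt\epsilon .
$$

Thus the mean distance is at least as singular as a square root for every $\alpha$. This includes the nonsmooth bifurcations, where [1] found no square-root law for the minimal and maximal distances.

### 3.2. The case of the astronomical forcing

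The next result allows any $N$. It applies to $F_A$ when its frequencies are treated as incommensurate, as in [1], and satisfy (3). Put $\rho(T)=T^{1/\tau}/\log^4T$.

**Theorem 4.** *(a) At every SNA parameter, $w(r)\ge c\,r^\tau$ for all small $r$, with $c=c(K,\omega)$.*

*Now let $\beta$ and $\beta'$ be regular and synchronizing.*

*(b) For $T\ge2$,*
$$
E(T):=\big\langle\|\Phi_{0,T}(x)-H(\theta_T)\|\big\rangle\le C(\beta)\,e^{-\rho(T)} .
$$

*(c) For $\epsilon\le\epsilon_0(\tau)$,*
$$
\mathcal D(\beta,\beta')\le[C(\beta)+C(\beta')]\,\epsilon L^\tau(\log L)^{5\tau+2}.
$$

*(d) For almost every initial condition and all large $t$,*
$$
\Gamma_i(t)\le K\Gamma_\beta(t)\le t\log^Ct .
$$
*If $\beta$ is not mode-locked, then $\Gamma_\beta(t)\ge t^{1/\tau}/\log^Ct$. If also $N=2$ and $\tau<2$, then $\Gamma_i(t)\ge t^{2/\tau-1}/\log^Ct$.*

Theorem 2 follows from Theorems 1 and 4 with $\tau=1$. Letting $\tau\downarrow1$ in (d) shows that the exponents equal 1 for almost every pair of frequencies as well. For any $N$, (4) gives $\mathcal D\ge c\,W'(\beta)\,\epsilon L$ for small $\epsilon$ wherever $W'(\beta)$ exists and is positive.

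## 4. Discussions

### 4.1. Parameter sensitivity

For golden-mean forcing, the contrast between robust and sensitive cycles takes the following form. The first row is classical [19].

| Regime | Mean response | Sensitivity functions |
|---|---|---|
| Smooth attracting torus | $O(\epsilon)$ | bounded |
| Typical SNA parameter | $\epsilon L$, up to a power of $\log L$ | $t$, up to a power of $\log t$ |
| Onset $\beta_c$ | at least $c\sqrt\epsilon$ | not determined here |

The response is non-Lipschitz at every SNA parameter, but typically only by a logarithm. By Theorem 4(c), two typical runs differ in ice volume by a fixed amount during at most a fraction $\epsilon L^{\tau+o(1)}$ of the time. At such parameters, departures like the one in Fig. 8(a) of [1] are therefore rare episodes when $\epsilon$ is small.

The logarithm has a counterpart in random linear media. There the derivative of the reflection phase with respect to energy has a probability density with an inverse-square tail [24].

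### 4.2. Transients

Mitsui et al. [1] drew attention to the long transients of the 100-kyr regime. Theorem 4(b) bounds their mean size, and the decay is almost exponential for golden-mean forcing.

Inequality (C.1) below also gives a stretched-exponential bound on the probability of a positive finite-time Lyapunov exponent. This rate is weaker than the exponential one in [16], but it needs neither pinching nor a large parameter.

### 4.3. Limits of the results

Synchronization defines the regime studied here. We do not prove that any particular numerical parameter of [1] is synchronizing or regular, and we do not treat attractors with several branches. For $N>2$, the exponents are bounded but not determined.

For $\delta=0$, Eq. (1) is the projective form of
$$
-\ddot u+(f^2+\dot f)u=\tfrac14\beta^2u,\qquad f=\tfrac\alpha2(1+\gamma F).
$$
By Oseledets' theorem, a negative Lyapunov exponent then already implies synchronization. The SNA parameters correspond to spectral energies at which this linear equation has a positive exponent. Such energies have positive measure for suitable smooth two-frequency potentials [25]. This fact is not used in the proofs.

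## 5. Summary

We proved and quantified the parameter sensitivity reported in [1]. For golden-mean forcing and almost every SNA parameter, the sensitivity exponents equal 1, and the typical mean response is $\epsilon\log(1/\epsilon)$ up to iterated logarithms. At the onset of the cycles, the response is at least of order $\sqrt\epsilon$ for both types of saddle-node bifurcation. The exact exponents for three or more frequencies remain open.

## Appendix A. Proof of Theorem 1

We compare the response with a Riccati equation and use the product expansion that underlies the Thouless formula [22].

Fix a solution $\phi$ with parameter $\beta$, and put $a(t)=v_\phi(\theta_t,\phi(t))$. For $0<r\le1$ and a solution $\tilde\phi$ with parameter $\beta\pm r$, let $\Delta_r=\pm(\tilde\phi-\phi)$. Taylor's formula on $[-\pi,\pi]$ and periodicity give
$$
|\dot\Delta_r-r-a\sin\Delta_r|\le6K(1-\cos\Delta_r).
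$$
Hence $z_r=\tan(\Delta_r/2)$ satisfies
$$
|\dot z_r-r/2-az_r|\le Qz_r^2,\qquad Q=7K. \tag{A.1}
$$
Write $\Delta,z$ for the given pair of solutions, whose offset is $\epsilon$. For the auxiliary family $\Delta_r$, fix either sign and take $\Delta_r(0)=0$. Let $\Lambda_r(I)$ be the increment of $\Delta_r/2\pi$ over an interval $I$.

**Claim.** If $z$ is finite and does not change sign on $I=[t_1,t_2]$, then
$$
\int_0^1\frac{\epsilon\,\Lambda_r(I)}{(\epsilon+r)^2}\,dr\le Q\int_I\|\Delta\|\,dt+2. \tag{A.2}
$$

The substitution $\Delta_r(t)\to-\Delta_r(-t)$, $a(t)\to-a(-t)$ preserves (A.1) and the increments. So we may assume $z\ge0$. Consider
$$
\dot u_1=au_1+\tfrac r2u_2,\qquad \dot u_2=-Qu_1,\qquad (u_1,u_2)(t_1)=(0,1).
$$
With $\sigma=\exp(-\int a)$, this is the Sturm–Liouville equation $-(\sigma\dot u_2)^{\cdot}=\frac{Qr}2\sigma u_2$. Therefore $u_2(t_2)$ is an entire function of $r$ of order at most $1/2$, with simple positive zeros $r_j$ and value 1 at $r=0$. Hadamard's theorem gives $u_2(t_2)=\prod_j(1-r/r_j)$.

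By Sturm's oscillation theorem, $n(r)=\#\{j:r_j\le r\}$ is the number of zeros of $u_2$ in $(t_1,t_2]$. The ratio $X=u_1/u_2$ solves $\dot X=r/2+aX+QX^2$. Comparing the lifted angle $2\arctan X$ with $\Delta_r$ by (A.1) gives $n(r)\ge\Lambda_r(I)-2$.

At $r=-\epsilon$, the function $y=-u_1/u_2$ solves $\dot y=\epsilon/2+ay-Qy^2$ with $y(t_1)=0$. Comparison gives $0\le y\le\min(1,z)\le\|\Delta\|$. Since $\dot u_2/u_2=Qy$,
$$
Q\int_Iy\,dt=\sum_j\log\Big(1+\frac\epsilon{r_j}\Big)\ge\sum_j\frac{\epsilon}{\epsilon+r_j}
=\int_0^\infty\frac{\epsilon\,n(r)}{(\epsilon+r)^2}\,dr .
$$
This proves (A.2).

Now cut $[0,T]$, with $T$ an integer, into unit intervals. Mark those on which $\Delta$ meets $\pi+2\pi\mathbb Z$. Since $|\dot\Delta|\le3K$, the number $m$ of marked intervals is at most $C(K)\int_0^T\|\Delta\|\,dt$. On each of them $\Lambda_r\le K$.

On a maximal unmarked stretch, $z$ is finite. It has at most one zero there, because $\dot z=\epsilon/2$ at every zero. So the unmarked part splits into at most $2(m+1)$ intervals to which (A.2) applies. Summing gives
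$$
\int_0^1\frac{\epsilon\,\Lambda_r([0,T])}{(\epsilon+r)^2}\,dr\le C(K)\int_0^T\|\Delta\|\,dt+4 .
$$
As $T\to\infty$, $2\pi\Lambda_r([0,T])/T$ converges boundedly to $|W(\beta\pm r)-W(\beta)|$. Adding the two signs and keeping only $r\ge\epsilon$ yields (4). ∎

## Appendix B. Proof of Theorem 4(a)–(c)

Along a solution with parameter $\beta$, put
$$
D(s,t)=\exp\int_s^ta,\qquad S(t)=\frac{\partial\phi(t)}{\partial\beta}=\int_0^tD(s,t)\,ds .
$$

### B.1. Regular parameters

We average over the parameter, in the spirit of Wegner's estimate [23]. Let
$$
m_t(b)=\langle\Phi^b_{0,t}(x)-x\rangle,\qquad M_n(b)=m_n(b)+\frac1n\int_0^n[m_t(b)-m_{-t}(b)]\,dt,
$$
and $G_n(\eta)=M_n(\beta+\eta)-M_n(\beta-\eta)$. For $t>0$, both $m_t$ and $-m_{-t}$ increase with $b$. Also $|M_n(b)|\le2n(|b|+K)$.

Apply the Hardy–Littlewood maximal inequality to the measure $dM_n$. In a bounded interval, the set of $\beta$ with $\sup_{0<\eta\le1}G_n(\eta)/\eta>u$ has measure at most $Cn/u$. By the Borel–Cantelli lemma, almost every $\beta$ has a constant $C(\beta)$ such that, for all $0<\eta\le1$,
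$$
G_n(\eta)\le C\eta\,n^3\quad(n\ge1),\qquad G_n(\eta)\le C\eta\,n\log^2n\quad(n=2,4,8,\dots). \tag{B.1}
$$
Such $\beta$ are called *regular*. Letting $\eta\to0$ gives $\langle S(n)\rangle\le Cn^3$.

### B.2. Collapses

For a given $\theta$, call $[s,t]$ an *$\epsilon$-collapse* if there are closed arcs $I,J$ of length at most $\epsilon$ with $\Phi_{s,t}(\mathbb T^1\setminus I)\subset J$. Call $(T,\epsilon)$ *admissible* if $[1,T-1]$ contains an $\epsilon$-collapse for every $\theta$.

**Lemma 1.** *If $\beta$ is synchronizing, then $(1/\epsilon,\epsilon)$ is admissible for small $\epsilon$. If $\beta$ is also regular, then $(T,e^{-3\rho(T)})$ is admissible for large $T$.*

*Proof.* Put $\nu=\frac12\min(|\lambda(H)|,\lambda(R))$. Suppose that, along a sequence of integers $n$, we have $\eta_n\to0$ and
$$
X_n(\theta,x)=\frac1n\int_{-n}^n\big|\Phi^{\beta+\eta_n}_{0,t}(x)-\Phi^{\beta-\eta_n}_{0,t}(x)\big|\,dt\to0\quad\text{in measure}. \tag{B.2}
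$$
We first show that, for large $n$, $[-n,n]$ is a $2\pi e^{-\nu n}$-collapse for all phases in some ball of radius $\eta_n/K$.

Choose $d>0$ such that $\|H-R\|>4d$ on a set of positive measure, and let $\kappa>0$ be small. For large $n$, this set contains a phase $\theta^*$ with the following properties, since each fails only on a set of measure $o(1)$. Here $H,R$ denote the values at $\theta^*$, lifted so that $R<H<R+2\pi$.

- There are $x_1\in(R+d,R+2d)$ and $x_2\in(R+2\pi-2d,R+2\pi-d)$ with $X_n(\theta^*,x_j)\le\kappa$.
- The mean of $\Phi_{0,t}(R+2\pi-d)-\Phi_{0,t}(R+d)$ over $[0,n]$ is at most $\kappa$.
- The mean of $v_\phi$ along the attractor over $[0,n]$ is at most $\lambda(H)+\kappa$.
- The corresponding three statements hold in backward time, with $H$ and $R$ exchanged.

Let $|\theta-\theta^*|\le\eta_n/K$. This change of phase alters $v$ and $v_\phi$ by at most $\eta_n$ at all times. So every solution with phase $\theta$ that starts in $B_+=[x_1,x_2]$ stays between $\Phi^{\beta-\eta_n}_{0,t}(x_1)$ and $\Phi^{\beta+\eta_n}_{0,t}(x_2)$, both computed at $\theta^*$.

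This strip contains the attractor of $\theta^*$ and has mean width at most $3\kappa$. Along each such solution, the mean of $v_\phi$ is therefore at most
$$
\lambda(H)+\kappa+3K\kappa+\eta_n\le-\nu .
$$
Thus $J=\Phi_{0,n}(B_+)$ has length at most $2\pi e^{-\nu n}$.

Backward time gives an arc $B_-$ for which $I=\Phi_{0,-n}(B_-)$ obeys the same bound. The complements of $B_+$ and $B_-$ lie within $2d$ of $R$ and $H$ respectively, so $B_+\cup B_-=\mathbb T^1$. Hence $\Phi_{-n,n}(\mathbb T^1\setminus I)\subset J$. By the filling property,
$$
(T,2\pi e^{-\nu n})\ \text{is admissible whenever}\ T\ge C_0(K/\eta_n)^\tau+2n+2. \tag{B.3}
$$

For the first assertion, take $\eta_n=e^{-\nu n/(2\tau)}$. For almost every $(\theta,x)$ we have $t^{-1}\int_0^ta\to\lambda(H)<0$, so $\max_{[0,n]}S=e^{o(n)}$. The deviation $\zeta$ caused by the parameter change $\pm\eta_n$ satisfies $|\dot\zeta-a\zeta|\le\eta_n+K\zeta^2$. As long as $K\zeta^2\le\eta_n$, it follows that $|\zeta|\le2\eta_nS=o(\sqrt{\eta_n})$. This bound therefore persists on $[0,n]$. Backward time is identical, so (B.2) holds. Now use (B.3) with $n=\lceil\nu^{-1}\log(2\pi/\epsilon)\rceil$.

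For the second assertion, take $n=2^j$ and $\eta_n=1/(n\log^3n)$. Then $\langle X_n\rangle\le C/\log n$ by (B.1). The largest such $n$ allowed by (B.3) is at least $cT^{1/\tau}/\log^3T$, which suffices. ∎

### B.3. Envelopes

Let $A=4e^K$. The *envelope* of a solution $\phi$, started at time $s_0$, is the moving interval with endpoints $\Phi^{\beta\pm A\epsilon}_{s_0,t}(\phi(s_0))$. Membership in it is understood modulo $2\pi$.

We have $\partial_b\Phi^b_{t,t+1}\ge e^{-K}$ and $\partial_b\Phi^b_{t+1,t}\le-e^{-K}$. Hence solutions with parameter $\beta$ have two properties.

**(E1)** A solution in the envelope at time $t$ stays in it. From time $t+1$ on, so does its $4\epsilon$-neighborhood.

**(E2)** A solution within $4\epsilon$ of the envelope at time $t$ is in it at time $t+1$.

These imply a third.

**(E3)** Let $[s,t]$ be an $\epsilon$-collapse. If a solution is in the envelope at time $s-1$ and in $I$ at time $s$, then the envelope has width at least $2\pi$ from time $t+1$ on.

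Indeed, by (E1) the envelope contains $I$ at time $s$, and hence $\mathbb T^1\setminus J$ at time $t$. By (E2) it contains the whole circle at time $t+1$.

*Proof of Theorem 4(b).* Let $T$ be a large integer and $\epsilon=e^{-3\rho(T)}$. Start two solutions from $x$, at times $-2T$ and $-T$, together with their envelopes. By Lemma 1 there is an $\epsilon$-collapse $[s,t]\subset[-T+1,-1]$.

If either solution is in $I$ at time $s$, its envelope has width at least $2\pi$ at time 0. Otherwise both are in $J$ at time $t$, and by (E2) each ends up in the envelope of the other. In both cases their distance at time 0 is at most the sum of the two widths.

Averaging, and using (B.1) and translation invariance in $\theta$, we get
$$
E(T)\le E(2T)+CT^3e^{-3\rho(T)}.
$$
Synchronization implies $E(T)\to0$. Iterating the inequality therefore gives $E(T)\le Ce^{-\rho(T)}$. Gronwall's inequality extends this to real $T$. ∎

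*Proof of Theorem 4(c).* By the triangle inequality,
$$
\mathcal D(\beta,\beta')\le E_\beta(T)+E_{\beta'}(T)+G_T(\epsilon).
$$
Choose $T$ to be a power of 2 between $(L\log^5L)^\tau$ and twice that number. Then $\rho(T)\ge L$ for $\epsilon\le\epsilon_0(\tau)$. Part (b) and the second bound in (B.1) give the result. ∎

### B.4. Phase slips

Say that $\theta$ has an *$\eta$-slip in time $T$* if
$$
\Phi^{\beta+\eta}_{0,T}(x)-\Phi^{\beta-\eta}_{0,T}(x)\ge2\pi\quad\text{for all }x .
$$
By monotonicity, a slip on a subinterval implies one on the whole interval, and slips on consecutive intervals add up. The next lemma is a quantitative relative of the dichotomy of Bjerklöv and Jäger [21].

**Lemma 2.** *Suppose that $\beta$ is not mode-locked, $\epsilon$ is small, and $(T,\epsilon)$ is admissible. Then some phase $\theta^\sharp$ has an $A\epsilon$-slip in time $2T$. Every phase has a $2A\epsilon$-slip in time $2T+C(K,\omega)\epsilon^{-\tau}$.*

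*Proof.* Fix $\theta$. Choose collapses $[s_k,t_k]\subset[kT+1,(k+1)T-1]$ with arcs $I_k,J_k$. Let $J_k'$ be the closed $\epsilon$-neighborhood of $J_k$.

Suppose that, for every $k$, no solution passes through both $J_k'$ at time $t_k$ and $I_{k+1}$ at time $s_{k+1}$. Then $\Phi_{t_k,t_{k+1}}(J'_k)\subset J_{k+1}$, and we can choose lifts for which these inclusions hold in $\mathbb R$. Since $t_{k+1}-t_k\le2T$, all $b$ close to $\beta$ satisfy $\Phi^b_{t_k,t_{k+1}}(J'_k)\subset J'_{k+1}$ for every $k$. This gives $W(b)=W(\beta)$, a contradiction. So such a solution $\psi$ exists for some $k$.

Take any solution $\phi$ and start its envelope at time $kT$. If $\phi(s_k)\in I_k$, then (E3) applies. Otherwise $\phi(t_k)$ is within $2\epsilon$ of $\psi(t_k)$. Then $\psi$ is in the envelope at time $t_k+1\le s_{k+1}-1$, and (E3) applies to the next collapse. In both cases the width is at least $2\pi$ at time $(k+2)T$. Thus $\theta^\sharp=\theta+kT\omega$ has the stated slip.

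By comparison, all phases within $A\epsilon/K$ of $\theta^\sharp$ have a $2A\epsilon$-slip in time $2T$. The filling property finishes the proof. ∎

*Proof of Theorem 4(a).* Take $T=1/\epsilon$ in Lemma 2. At an SNA parameter and for small $\eta$, we find that
$$
\text{every phase has an }\eta\text{-slip in time }C\eta^{-\tau}. \tag{B.4}
$$
Adding up slips gives $w(\eta)\ge2\pi\eta^\tau/C$. ∎

## Appendix C. Proof of Theorem 4(d)

### C.1. Loss of memory

Let $D_H$ denote $D$ along the attractor. Put $q=1/(2\tau)$ and $p=q^2/3$. We claim that
$$
\operatorname{Leb}\{\theta:\ D_H(0,t)>e^{-t^p}\text{ for some }t\ge T\}\le Ce^{-T^p}. \tag{C.1}
$$

Let $\Delta(t)=\|\Phi_{0,t}(x)-H(\theta_t)\|$ and $m=\lceil T^{q/2}\rceil$. Theorem 4(b) gives $\langle\Delta(n)\rangle\le Ce^{-n^q}$. Apply Markov's inequality at the integers $n\ge m$. Outside a set of $(\theta,x)$ of measure $Ce^{-m^q/3}$, we obtain
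$$
\Delta(0)\ge e^{-m},\qquad \Delta(t)\le Ce^{-t^q/2}\quad(t\ge m).
$$
In particular $\int_0^\infty\Delta\le\pi m+C$. Taylor's formula gives
$$
\Big|\frac d{dt}\log\Delta-v_\phi(\theta_t,H(\theta_t))\Big|\le K\Delta
$$
for almost every $t$. Hence $\log D_H(0,t)\le-t^q/2+Cm\le-t^p$ for $t\ge T$, once $T$ is large. This proves (C.1).

Put $\ell=\ell(t)=\lceil\log^{3/p}t\rceil$. Apply (C.1) at the phases $\theta+k\omega$ with $T=\ell(k)$, and use the Borel–Cantelli lemma. For almost every $(\theta,x)$ we also have $\int_0^\infty\Delta<\infty$, so $D\le CD_H$. It follows that, for large $t$,
$$
D(s,s')\le Ce^{-(s'-s)^p}\qquad(0\le s\le t,\quad s'-s\ge\ell(t)). \tag{C.2}
$$
Since $S(s')\ge e^{-K}$ for $s'\ge1$, splitting the following integral at $s'-\ell$ gives
$$
\int_0^{s'}D(s,s')S(s)\,ds=\int_0^{s'}(s'-s)D(s,s')\,ds\le2\ell\,S(s')\qquad(0\le s'\le t). \tag{C.3}
$$

### C.2. Upper bounds

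Let $k$ be a large integer and $\ell=\ell(k)$. By (C.2),
$$
S(k)\le C+CY_k,\qquad Y_k=\int_{k-\ell}^kD_H(s,k)\,ds .
$$
Put $n=\ell+\lceil\ell^{2/q}\rceil$, and start a reference solution at time $k-n$ from a uniformly distributed point $x'$. By Theorem 4(b), it is within $e^{-\ell^2/2}$ of the attractor at time $k-\ell$, except with probability $Ce^{-\ell^2/2}$.

In that case it stays within $e^{K\ell-\ell^2/2}$ of the attractor until time $k$, so $Y_k\le2\,\partial_\beta\Phi_{k-n,k}(x')$. The mean of this derivative is at most $Cn^3$, by regularity. Therefore
$$
\operatorname{Leb}\{Y_k>n^3k\log^2k\}\le\frac C{k\log^2k}+Ce^{-\ell^2/2}.
$$
The right side is summable, and $n$ is bounded by a power of $\log k$. The Borel–Cantelli lemma and Gronwall's inequality give $\Gamma_\beta(t)\le t\log^Ct$.

The phase derivative is
$$
P(t)=\frac{\partial\phi(t)}{\partial\theta_i}=\int_0^tD(s,t)\,v_{\theta_i}\,ds .
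$$
So $|P|\le KS$, and $\Gamma_i\le K\Gamma_\beta$.

### C.3. Lower bounds

Fix a large $t$ and put $\ell=\ell(t)$. Let $\tilde\phi$ have the same initial value as $\phi$, with phase $\theta+he_i$ and parameter $\beta\pm\eta$. Here $e_i$ is the $i$th unit vector. The remainder $\zeta=\tilde\phi-\phi-hP$ satisfies $\zeta(0)=0$ and
$$
|\dot\zeta-a\zeta|\le\eta+Kh^2+Kh^2P^2+K\zeta^2 .
$$
Put $\xi=1/(8K\ell\,\Gamma_\beta(t))$, and suppose that
$$
\eta+Kh^2+2\ell K^2h^2\,\Gamma_i(t)\le\xi/4. \tag{C.4}
$$
Then $|\zeta|\le\xi S$ near time 0. As long as this bound holds, $\zeta^2\le\xi^2\Gamma_\beta(t)S$. Also $P^2\le K\Gamma_i(t)S$. Variation of constants and (C.3) give
$$
|\zeta|\le\big[\xi/4+2\ell K\xi^2\,\Gamma_\beta(t)\big]S=\xi S/2 .
$$
By continuity, $|\zeta|\le\xi S\le1$ on all of $[0,t]$. The two solutions with parameters $\beta\pm\eta$ thus differ by at most 2. So under (C.4), the phase $\theta+he_i$ has no $\eta$-slip in time $t$.

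Now let $\beta$ be an SNA parameter. First take $h=0$ and $\eta=\xi/4$. Then (B.4) forces $t<C\eta^{-\tau}$. This is the bound $\Gamma_\beta(t)\ge c\,t^{1/\tau}/\ell$.

Next let $N=2$, $\tau<2$ and $\eta=t^{-2}$. By the second part of Lemma 1 and by Lemma 2, some $\theta^\sharp$ has an $\eta$-slip in a time bounded by a power of $\log t$. During $[1,t/3]$, the orbit of $\theta$ passes within $Ct^{-1/\tau}$ of $\theta^\sharp$. Since $\omega$ and $e_i$ span $\mathbb R^2$, there are $|h|\le Ct^{-1/\tau}$ and $t'\in[0,t/2]$ with
$$
\theta+he_i+\omega t'=\theta^\sharp .
$$
Hence $\theta+he_i$ has an $\eta$-slip in time $t$, and (C.4) must fail. Together with the upper bound on $\Gamma_\beta$, this gives
$$
Ct^{-2/\tau}\big(1+\ell\,\Gamma_i(t)\big)\ge\frac1{t\log^Ct}.
$$
Since $\tau<2$, we conclude that $\Gamma_i(t)\ge t^{2/\tau-1}/\log^Ct$. ∎

## Appendix D. Proof of Theorem 3

Write $g=1+\gamma F$, which has mean 1. The function $Z$ has exactly two zeros, both simple. At $\beta=0$, the torus $\phi=\phi_{\min}$ is invariant with exponent $\alpha Z'(\phi_{\min})<0$. Hence $\beta_c>0$.

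**Convexity.** On either open arc between the zeros, the coordinate $y=\int d\phi/|Z|$ ranges over $\mathbb R$. With parameter $b$, Eq. (1) becomes
$$
\dot y=bU(y)\pm\alpha g(\theta_t),\qquad U=1/|Z|\ge\tfrac12,
$$
where the sign is that of $Z$. Differentiation gives $U''(y)=(Z'^2-ZZ'')/|Z|$, and
$$
Z'^2-ZZ''=1+4\delta^2+\delta\cos\phi\,(4+\cos2\phi)\ge(1-|\delta|)(1-4|\delta|).
$$
So the restriction $|\delta|<1/4$ made in [1] yields $U''\ge m$ for a constant $m>0$.

**Averaging.** Let $b=\beta_c+\epsilon$, $r=\kappa\sqrt\epsilon$ and $T=C_0r^{-\tau}$, with $\kappa$ a small constant. Suppose that a solution $y$ stays in one arc throughout $[0,3T]$.

By the filling property, every $\vartheta\in\mathbb R^N$ is a convex combination $\sum p_j\vartheta_j$, where the $\vartheta_j$ are lifts of points $\theta_{s_j}$ with $s_j\in[0,T]$ and $|\vartheta_j-\vartheta|\le3r$. Otherwise a hyperplane through $\vartheta$ would have all such lifts on one side, leaving an unvisited ball of radius $r$ on the other.

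Put $Y(t)=\sum p_j\,y(s_j+t)$ for $0\le t\le2T$. Jensen's inequality and Taylor's formula give
$$
\dot Y\ge bU(Y)\pm\alpha g(\vartheta+\omega t)-Cr^2 .
$$

**Gluing.** Along the forcing $g(\omega t)$, we therefore have such a function $Y_k$ on each interval $[kT,(k+2)T]$. On $[(k+1)T,(k+2)T]$, define
$$
Y=(1-\chi)Y_k+\chi Y_{k+1},\qquad \chi=\sin^2\frac{\pi(t-(k+1)T)}{2T}.
$$
This is the cutoff familiar from the IMS localization formula. Let $X=\sqrt{\chi(1-\chi)}\,|Y_{k+1}-Y_k|$. In the differential inequality, strong convexity gains $bmX^2/2$, while the term containing $\dot\chi$ costs at most $\pi X/T$. The net loss is at most $\pi^2/(2bmT^2)\le Cr^2$.

For small $\kappa$, the total error is at most $\epsilon/4\le\epsilon U/2$. Thus
$$
\dot Y\ge(b-\epsilon/2)\,U(Y)\pm\alpha g(\omega t)\qquad(t\ge T).
$$
In the coordinate $\phi$, this is a bounded supersolution for the parameter $\beta_c+\epsilon/2$. It forces $W(\beta_c+\epsilon/2)\le0$, which contradicts the definition of $\beta_c$.

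So every solution leaves each arc within time $3T$. The zeros of $Z$ are crossed only upward. Hence
$$
W(\beta_c+\epsilon)\ge\frac{\pi}{3T}\ge c\,\epsilon^{\tau/2}.
$$
For $\tau=1$, inserting this in (4) gives $\mathcal D(\beta_c,\beta_c\pm\epsilon)\ge c\sqrt\epsilon$.

**The mean distance.** At $\beta_c$, some solution stays in one closed arc for all time. Otherwise compactness would bound all exit times and give $W(\beta_c)>0$. This solution keeps away from the endpoints, where $\dot\phi=\beta_c$, so its coordinate $y$ is bounded. That excludes the arc where $Z>0$, since there $\dot y\ge\alpha g$. By compactness and minimality of the forcing, $H_{\beta_c}$ and $R_{\beta_c}$ exist over every $\theta$.

For $0<\beta<\beta_c$, the region $[\phi_{\min},H_{\beta_c}]$ is forward invariant and the region $[R_{\beta_c},\phi_{\max}]$ is backward invariant. Each therefore contains a complete solution, so
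$$
H_\beta\le H_{\beta_c}\le R_{\beta_c}\le R_\beta .
$$
Apply the bound on $\mathcal D$ to the solutions $H_\beta$ and $H_{\beta_c}$. Birkhoff's theorem then gives
$$
\bar d(\beta)-\bar d(\beta_c)\ge\int(H_{\beta_c}-H_\beta)\,d\theta\ge c\sqrt{\beta_c-\beta}.\qquad∎
$$
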